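\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Exponentially Slow Mixing on the Geometric Tree Graph\\ of a Set of Points in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take a set $P$ of $n$ points in the plane, no three on a line. Its non-crossing spanning trees are the
vertices of the geometric tree graph $G(P)$, in which adjacency means the exchange of a single edge. The
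natural random walk on $G(P)$, the flip chain, mixes in polynomial time if $P$ is in convex position.
Anand, Feng, Freifeld, Guo, Jerrum and Wang asked whether some point set makes it mix slowly.

We construct such sets, and conclude that the worst-case mixing time is $2^{\Theta(n)}$. In our examples
an exponentially small fraction of the trees separates $G(P)$. The same separator stops every chain that
exchanges up to $cn$ edges at a time, or that moves to any tree not crossing the current one. Already $k$
points added to a set in convex position can raise the mixing time to $(n/k)^{\Omega(k)}$.

We also show that once $n^{\varepsilon}$ edges are prescribed, it is NP-hard to approximate the number of
non-crossing spanning trees within a factor of $2^{n^{1-\varepsilon}}$.
\end{abstract}

\section{Introduction}

Sampling combinatorial objects by repeated local changes is a classical subject, and it is closely tied
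to approximate counting~\cite{JVV}. One of its main successes concerns spanning trees. The walk that
exchanges one edge at a time mixes in polynomial time on the spanning trees of every connected
graph~\cite{FM}, and even on the bases of every matroid~\cite{ALOV}.

The present paper asks whether this remains true when the edges are segments in the plane that are not
allowed to cross. The underlying graph goes back to Avis and Fukuda~\cite{AF}.

\begin{definition}
For a set $P$ of $n$ points in general position in the plane, an \emph{SST} is a simple (that is,
non-crossing) straight-line spanning tree of $P$. The \emph{geometric tree graph} $G(P)$ has one vertex
for each SST, and joins two SSTs when they have $n-2$ edges in common. A step of the \emph{flip chain}
deletes a uniformly random edge of the current SST, and then inserts an edge chosen uniformly among those
that produce an SST.
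\end{definition}

In several respects $G(P)$ is well connected, whatever $P$ is. Its diameter is at most
$2n-4$~\cite{AF} (see~\cite{BKUV,Hernando} for convex position), and its vertices can be listed in a Gray
code~\cite{AAHV}. If one may pass to any tree that does not cross the current one, then $O(\log n)$ steps
connect any two SSTs~\cite{AAH}. Keller and Perles~\cite{KP} analyzed the maximal cliques of $G(P)$, which
are of the same two kinds as for abstract spanning trees, and proved that $G(P)$ determines which segments
of $P$ cross. In their terminology, the flip chain moves to a random vertex of a random I-clique.

\medskip

The flip chain is symmetric, so its stationary distribution is uniform. Its \emph{mixing time} is the
number of steps needed to come within total variation distance $1/4$ of that distribution from the worst
starting tree. Anand, Feng, Freifeld, Guo, Jerrum and Wang~\cite{Anand} proved that the mixing time is
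$O(n^8\log n)$ for points in convex position. For general position they posed the problem of deciding
whether the chain is always rapidly mixing, which would give an efficient algorithm for approximate
counting, or whether some point set makes it torpid. We show that the second alternative holds, and not
only for flips.

\begin{definition}
Two SSTs $T,T'$ are \emph{$d$-close} if $T\cup T'$ can be made non-crossing by deleting at most $d$ edges.
\end{definition}

Trees that differ by $d$ exchanges are $d$-close. Trees that do not cross each other are $0$-close, even
if they have no common edge. Hence $1$-closeness covers exchanges, rotations and edge slides, as well as
simultaneous compatible exchanges (see~\cite{NPTZ} for these operations).

\begin{theorem}\label{Thm:Main}
There is a constant $C$ with the following property. For all integers $s\ge100$ and $n\ge Cs$ there is a
set $P$ of $n$ points in general position, $n-2s$ of which are in convex position, and a partition of the
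vertices of $G(P)$ into three nonempty classes $\cA,\cS,\cB$, such that:
\begin{enumerate}
\item No tree of $\cA$ is $(s/10)$-close to a tree of $\cB$.
\item $|\cS|\le (s/n)^{s/5}\min\{|\cA|,|\cB|\}$.
\end{enumerate}
If $n$ is even, then also $|\cA|=|\cB|$.
\end{theorem}

\begin{corollary}\label{Cor:Mixing}
For this set $P$, every Markov chain on the SSTs that preserves the uniform distribution and moves only
between $(s/10)$-close trees has mixing time at least $\frac14(n/s)^{s/5}$. The largest mixing time of the
flip chain on $n$ points in general position is $2^{\Theta(n)}$.
\end{corollary}

In particular, the polynomial bound for convex position can fail as soon as the number of additional
points tends to infinity, however slowly. Our set $P$ consists of one long convex chain and two short
chains above it. The proof has three stages:
\begin{enumerate}
\item \textbf{Runs.} The edges that leave the long chain, read from left to right, fall into runs with a
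common upper endpoint. Each run contributes a factor of about $n/s$ to the number of trees. In
Section~\ref{sec:runs} we turn this into an upper bound on the number of trees with few runs.

\item \textbf{Two competing chains.} Both short chains point at the middle of the long one. A short chain
can double its number of runs by using both halves of the long chain, but the two cannot do so at the same
time. The trees in which neither does so to any great extent form the class $\cS$. This is the content of
Sections~\ref{sec:sub:points} and~\ref{sec:sub:few}.

\item \textbf{Nested trees.} In Section~\ref{sec:sub:many} we exhibit a family of trees in $\cA$ that
outnumbers $\cS$, and likewise for $\cB$.
\end{enumerate}

That chains facing each other span many non-crossing graphs is the idea of the double chain of Garc\'ia,
Noy and Tejel~\cite{GNT}. Our generating functions are of the kind studied by Flajolet and Noy~\cite{FN}.
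The closest earlier slow-mixing result that we know of is due to Caputo, Martinelli, Sinclair and
Stauffer~\cite{CMSS}, for lattice triangulations under a weight that rewards long edges. Here the
distribution is uniform, so the reward has to come from the position of the points alone.

Section~\ref{sec:hard} applies the same estimates to arbitrary algorithms. The usual passage from sampling
to counting fixes edges one at a time, and so it requires a sampler for the trees that contain some
prescribed edges. For abstract spanning trees this causes no difficulty. For SSTs we prove the following.

\begin{theorem}\label{Thm:Hard}
Fix $0<\varepsilon<1$. Consider inputs that consist of a set $P$ of $n$ rational points in general position
and a non-crossing matching $E_0$ on $P$ with at most $n^{\varepsilon}$ edges.
\begin{enumerate}
\item It is NP-hard to approximate the number of SSTs containing $E_0$ within a factor of
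$2^{n^{1-\varepsilon}}$.
\item Unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial-time algorithm samples these SSTs within
total variation distance $1/2$ of the uniform distribution.
\end{enumerate}
\end{theorem}

The number in question always lies between $1$ and $2^{O(n)}$, so the factor is close to the best
possible. This differs from the situation with \emph{forbidden} edges, where even the existence of an SST
is NP-complete~\cite{JW}. Placing gadgets along crossing segments is an idea that we take from Eppstein's
proof~\cite{Eppstein} that counting the triangulations of a polygon with holes is \#P-hard.

We do not know how to remove the prescribed edges from Theorem~\ref{Thm:Hard}. Thus, while the question
of~\cite{Anand} on mixing is settled here, their question on the complexity of approximate counting is
answered only in part.

\begin{question}
Is it NP-hard to approximate the number of vertices of $G(P)$, given only the set $P$?
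\end{question}

\section{Spanning Trees above a Convex Chain}
\label{sec:runs}

This section deals with point sets that consist of a convex chain and some further points above it.
Section~\ref{sec:sub:notations} introduces the runs of an SST of such a set.
Section~\ref{sec:sub:forests} counts the forests that an SST can induce on the chain, and
Section~\ref{sec:sub:runs} bounds the number of SSTs with a given number of runs.

\subsection{Definitions and Notations}
\label{sec:sub:notations}

\begin{notation}
All graphs are drawn with straight edges, and $[p,q]$ is the segment from $p$ to $q$. The letters $c$ and
$K$ stand for positive absolute constants whose values may change from one occurrence to the next.
Constants with subscripts are fixed.
\end{notation}

We need two general facts. First, a non-crossing forest on a point set in general position extends to an
SST, because it extends to a triangulation, which is connected. The second is a theorem of Ajtai,
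Chv\'atal, Newborn and Szemer\'edi.

\begin{claim}[\cite{ACNS}]\label{Claim:ACNS}
There is a constant $K_0$ such that any $m$ points in general position span at most $K_0^m$ non-crossing
graphs.
\end{claim}

\begin{definition}
A \emph{cap} is a set $X=\{x_1,\ldots,x_M\}$, $M\ge2$, of points on the graph of a strictly concave
function, numbered from left to right. A set $Q$ \emph{lies above} $X$ if each of its points is strictly
above every line through two points of $X$.
\end{definition}

If $q$ lies above $X$, then it lies above a supporting line of $\mathrm{conv}(X)$ at $x_i$, so $[q,x_i]$
meets $\mathrm{conv}(X)$ only at $x_i$. Consequently, \emph{an edge from $Q$ to $X$ never crosses an edge
with both ends in $X$}.

\begin{definition}
Let $Q\ne\emptyset$ lie above $X$, fix a linear order on $Q$, and let $T$ be an SST of $X\cup Q$. List the
edges $[x_i,q]$ of $T$ by increasing $i$, breaking ties by the order on $Q$. A \emph{run} of $T$ is a
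maximal block of consecutive edges in this list that have the same endpoint in $Q$.
\end{definition}

\subsection{Rooted Forests}
\label{sec:sub:forests}

\begin{definition}
A \emph{rooted forest} on $m$ points of a cap is a non-crossing spanning forest of these points, with one
distinguished vertex (the root) in each component. Their number is denoted by $A_m$, with $A_0=1$.
\end{definition}

The number of SSTs of $k$ points in convex position is $t_k=\frac1{2k-1}\binom{3k-3}{k-1}$
(see~\cite{FN}), which is of order $(27/4)^kk^{-3/2}$. Put
\[
\varphi(y)=1+\sum_{k\ge1}k\,t_k\,y^k,\qquad A(\lambda)=\sum_{m\ge0}A_m\lambda^m .
\]
Suppose that the component of the first point has $k$ vertices. Each of them is followed by a (possibly
empty) interval of points from other components, and these $k$ intervals carry independent rooted forests.
Hence
\begin{equation}\label{Eq:A}
A(\lambda)=\varphi(\lambda A(\lambda)).
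\end{equation}

\begin{claim}\label{Claim:Forests}
There are constants $0<\rho<\tau<4/27$ and $c_1,K_1>0$ such that, with $\alpha=\tau/\rho$:
\begin{enumerate}
\item $A(\rho)=\varphi(\tau)=\alpha$.
\item $c_1(m+1)^{-3/2}\le A_m\rho^m\le K(m+1)^{-3/2}$ for all $m\ge0$.
\item $\alpha-A(\rho(1-\eta))\le K_1\sqrt\eta$ for all $0<\eta<1$.
\end{enumerate}
\end{claim}

\begin{proof}
The function $y\varphi'(y)-\varphi(y)=-1+\sum_k k(k-1)t_ky^k$ increases from $-1$ to $\infty$ on
$[0,4/27)$, so it has a zero $\tau$ there. By~(\ref{Eq:A}), the series $y(\lambda)=\lambda A(\lambda)$
satisfies $y=\lambda\varphi(y)$. We apply the theorem of Meir and Moon~\cite{MM} (see
also~\cite[Theorem~VI.6]{FS}). It states that if $\varphi$ has positive coefficients and
$\varphi(\tau)=\tau\varphi'(\tau)$ for some $\tau>0$ inside its disc of convergence, then $y$ has radius of
convergence $\rho=\tau/\varphi(\tau)$, takes the value $\tau$ at $\rho$, and has coefficients asymptotic to
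a positive constant times $\rho^{-m}m^{-3/2}$. This gives (1) and~(2). The difference in (3) is at most
$K\sum_{m\ge1}m^{-3/2}\min\{1,m\eta\}=O(\sqrt\eta)$.
\end{proof}

The following construction of trees with many runs will be used twice.

\begin{definition}\label{Def:Marked}
A \emph{forest with $j$ markers} on $m$ points of a cap consists of $j$ isolated points (the markers) and
a rooted forest on the other $m-j$ points. To \emph{attach} it to distinct points $q_0,\ldots,q_j$, we join
the $i$-th marker from the left to both $q_{i-1}$ and $q_i$, and we join each root that has exactly $i$
markers on its left to $q_i$.
\end{definition}

The result is a tree on the $m$ points and $q_0,\ldots,q_j$. It determines the forest, the roots and the
markers, since the markers are the points of the cap with two neighbors among the $q_i$. For $1\le j\le m$,
the number of forests with $j$ markers is
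\begin{equation}\label{Eq:Marked}
\binom mj A_{m-j}\ \ge\ c_1\Big(\frac{\rho m}{j}\Big)^{j}\rho^{-m}(m+1)^{-3/2}.
\end{equation}

\subsection{Trees with Few Runs}
\label{sec:sub:runs}

\begin{proposition}\label{Prop:Runs}
Let $Q\neq\emptyset$ lie above a cap $X$ of $M$ points, with $X\cup Q$ in general position. For all $r\ge1$
and $0<\eta\le1/2$, the number of SSTs of $X\cup Q$ with at most $r$ runs is at most
\[
K^{|Q|+r}\,\rho^{-M}\,e^{2\eta M}\,\eta^{-r-|Q|/2}.
\]
\end{proposition}

The term $|Q|/2$ in the exponent accounts for the components of the cap that have several edges to $Q$.
Up to $|Q|-1$ such extra edges may occur. Charging $\eta^{-1}$ for each of them would be too much for our
purpose. We gain a square root because a component with an extra edge must pass under the beginning of a
run. The next definition records this restriction.

\begin{definition}
A \emph{pattern} on $m\ge0$ points of a cap is a triple $(F,R,W)$, where $F$ is a non-crossing spanning
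forest of these points and $R,W$ are subsets of them, such that:
\begin{enumerate}
\item Every component of $F$ meets $R$.
\item If a component has at least two vertices in $R$, then some point of $W$ lies between its first and
its last vertex (inclusive).
\end{enumerate}
The \emph{excess} of the pattern is $|R|$ minus the number of components of $F$.
\end{definition}

\begin{lemma}\label{Lemma:Patterns}
There is a constant $0<\kappa<1$ such that the following holds for all $0<\eta\le1/2$. Put
\[
\lambda=\rho(1-\eta),\qquad \beta=\eta/2,\qquad \gamma=\kappa\sqrt\eta,
\]
and give a pattern on $m$ points with excess $e$ the weight $\lambda^m\beta^{|W|}\gamma^{e}$. Then the
total weight of all patterns, summed over all $m$, is at most $\alpha$.
\end{lemma}

We first derive the proposition from the lemma.

\begin{proof}[Proof of Proposition~\ref{Prop:Runs}]
Let $T$ have at most $r$ runs. Let $F$ be the forest that $T$ induces on $X$. Let $R$ be the set of points
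of $X$ with a neighbor in $Q$, and let $W\subseteq R$ be the set of points of $X$ incident to the first
edge of a run. Then $|W|\le r$.

We check that $(F,R,W)$ is a pattern. Every component of $F$ meets $R$, as $T$ is connected. Suppose that
$x_i,x_j\in R$, $i<j$, lie in one component. They have no common neighbor in $Q$, as $T$ has no cycle.
Hence a run begins at one of $x_{i+1},\ldots,x_j$.

Contracting the components of $F$ turns $T$ into a tree. So the number of edges between $X$ and $Q$
exceeds the number of components of $F$ by at most $|Q|-1$, and the excess is less than $|Q|$. By
Lemma~\ref{Lemma:Patterns}, at most $\alpha\lambda^{-M}\beta^{-r}\gamma^{-|Q|}$ patterns arise in this way.

Let $H$ consist of the edges of $T$ with one end in $Q$ and the other in $Q\cup W$. Given $W$, there are at
most $K_0^{|Q|+r}$ possibilities for $H$, by Claim~\ref{Claim:ACNS}. The pattern and $H$ determine $T$.
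Indeed, a point of $R\setminus W$ has only one neighbor in $Q$, since a second edge at the same point would
begin a run. This neighbor is the $Q$-endpoint of the preceding edge in the list, so the missing edges can
be restored from left to right.

It remains to multiply the two bounds and to use $(1-\eta)^{-M}\le e^{2\eta M}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lemma:Patterns}]
The patterns with $W=\emptyset$ are exactly the rooted forests, and their total weight is $A:=A(\lambda)$.
Let $D_m$ be the total weight of the patterns with $W\ne\emptyset$ on at most $m$ points. We prove by
induction that $D_m\le\alpha-A$. Clearly $D_0=0$.

Decompose a pattern with $W\ne\emptyset$ according to the component of its first point, as
in~(\ref{Eq:A}). If this component has $k$ vertices, there are $t_k$ choices for its edges. The choices for
its intersection with $R$ have total weight at most
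\[
k+\sum_{j\ge2}\binom kj\gamma^{j-1}\ \le\ k+k^2\gamma(1+\gamma)^k .
\]
Each of its $k$ vertices may or may not belong to $W$, and is followed by an interval that carries a
smaller pattern. At least one of these vertices or intervals meets $W$. The total weight of these choices
is at most
\[
\lambda^k\big((1+\beta)^k(A+D_{m-1})^k-A^k\big).
\]
With $Y=(1+\beta)\alpha$, the induction hypothesis therefore gives
\begin{equation}\label{Eq:Two}
D_m\ \le\ \sum_{k\ge1}k\,t_k\lambda^k(Y^k-A^k)\ +\ \gamma\sum_{k\ge1}k^2t_k(1+\gamma)^k\lambda^k(Y^k-A^k).
\end{equation}

Note that $\lambda Y=\tau(1-\eta)(1+\eta/2)\le\tau(1-\eta/2)$, and that $\varphi(y)-y$ is increasing. By
(\ref{Eq:A}), the first sum in~(\ref{Eq:Two}) equals
\[
\varphi(\lambda Y)-A\ \le\ \alpha-\tau\eta/2-A .
\]
For the second sum we use $Y\ge1$ and Claim~\ref{Claim:Forests}(3), which give
\[
Y^k-A^k\le kY^k(Y-A)\le kY^k(\alpha+K_1)\sqrt\eta .
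\]
Thus the second term of~(\ref{Eq:Two}) is at most
\[
\kappa\,\eta\,(\alpha+K_1)\sum_{k\ge1}k^3t_k\big((1+\kappa)\tau\big)^k .
\]
Since $\tau<4/27$, this is at most $\tau\eta/2$ if $\kappa$ is a sufficiently small absolute constant.
Hence $D_m\le\alpha-A$.
\end{proof}

\section{A Small Separator in $G(P)$}
\label{sec:separator}

We now prove Theorem~\ref{Thm:Main}. The point set and the three classes are defined in
Section~\ref{sec:sub:points}. We bound $|\cS|$ from above in Section~\ref{sec:sub:few}, and $|\cA|$ and
$|\cB|$ from below in Section~\ref{sec:sub:many}. The bounds are compared in
Section~\ref{sec:sub:completion}. Throughout this section,
\[
M=n-2s,\qquad L=\lfloor M/(16s)\rfloor .
\]
Taking $C$ large, we may assume that $M\ge n/2$ and $L\ge2$. Then
\begin{equation}\label{Eq:L}
16Ls\le M<32Ls .
\end{equation}

\subsection{The Point Set}
\label{sec:sub:points}

For $1\le i\le M$ and $1\le j\le s$, put $\xi_i=2i-1-2\lfloor M/2\rfloor$ and $h_j=M+s+1-j$. The $\xi_i$
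are odd, and $|\xi_i|\le M<h_j$. For a small $\delta>0$, let $P$ consist of the points
\[
x_i=(\xi_i,\,-\delta\xi_i^2),\qquad a_j=(-h_j,\,h_j+\delta j^2),\qquad b_j=(h_j,\,h_j+\delta j^2).
\]
Write $X=\{x_1,\ldots,x_M\}$, and let $Q$ be the set of the other $2s$ points, ordered by
\[
a_1<a_2<\cdots<a_s<b_s<\cdots<b_2<b_1 .
\]
The \emph{left half} of $X$ consists of the points with $\xi_i<0$, and the \emph{right half} of those with
$\xi_i>0$. Each half has at least $(M-1)/2$ points.

When $\delta=0$, the points $x_i$ lie on the horizontal axis. The points $a_j$ and the points $b_j$ lie on
two rays from the origin, and approach the origin as $j$ grows. The only collinear triples are then those
contained in one of these three families. (A line through some $a_j$ and some $b_k$ is above the axis over
the whole interval $[-M,M]$.) We choose $\delta$ so small that all other triples keep their orientation. A
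small multiple of $n^{-3}$ will do. Then $P$ is in general position, $X$ is a cap, and $Q$ lies above $X$.

\begin{claim}\label{Claim:Crossings}
Let $x,x'\in X$, with $x$ to the left of $x'$.
\begin{enumerate}
\item If both are in the left half, then $[a_j,x]$ crosses $[a_k,x']$ if and only if $j>k$.
\item If both are in the right half, then $[a_j,x]$ crosses $[a_k,x']$ if and only if $j<k$. The same
holds for $[b_j,x]$ and $[b_k,x']$.
\item If they are in different halves, then $[a_j,x]$ does not cross $[a_k,x']$.
\item For all $j,k$, the edge $[a_j,x]$ does not cross $[b_k,x']$, while $[a_j,x']$ crosses $[b_k,x]$.
\end{enumerate}
\end{claim}

\begin{proof}
All the triples involved keep their orientation, so we may take $\delta=0$. In (1) and (2), both segments
join the same two rays from the origin. They cross exactly when their endpoints come in opposite orders on
the two rays. In (3), the segments lie on opposite sides of the line through the points $a_j$.

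In (4), the first two segments have disjoint projections to the horizontal axis. The projections of the
last two both contain $[x,x']$. At $x$ the segment $[a_j,x']$ is the higher one, and at $x'$ it is the
lower one.
\end{proof}

\begin{definition}
A \emph{far $a$-edge} joins some $a_j$ to the right half of $X$, and a \emph{far $b$-edge} joins some
$b_j$ to the left half. Let $\cA$ be the set of SSTs with more than $s/10$ far $a$-edges, $\cB$ the set of
SSTs with more than $s/10$ far $b$-edges, and $\cS$ the set of all other SSTs.
\end{definition}

By Claim~\ref{Claim:Crossings}(4), every far $a$-edge crosses every far $b$-edge. So no SST has far edges
of both kinds. In particular, $\cA$ and $\cB$ are disjoint, and a tree of $\cS$ has at most $s/10$ far
edges in all.

\subsection{Trees with Few Far Edges}
\label{sec:sub:few}

\begin{proposition}\label{Prop:Few}
$|\cS|\le K^s\rho^{-M}L^{16s/5}$.
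\end{proposition}

\begin{proof}
Let $T\in\cS$, and remove the far edges from its list of edges between $X$ and $Q$. What remains is a
sequence of edges from the left half to points $a_j$, followed by a sequence of edges from the right half
to points $b_j$. By Claim~\ref{Claim:Crossings}(1,2), their endpoints in $Q$ form a non-decreasing
sequence, so they make at most $2s$ runs. Putting back one edge increases the number of runs by at most
two. Hence $T$ has at most $r=11s/5$ runs.

Apply Proposition~\ref{Prop:Runs} with $|Q|=2s$ and $\eta=1/L$. By~(\ref{Eq:L}), $e^{2\eta M}\le e^{64s}$.
\end{proof}

\subsection{Trees with Many Far Edges}
\label{sec:sub:many}

\begin{proposition}\label{Prop:Many}
$\min\{|\cA|,|\cB|\}\ge c^s\rho^{-M}L^{7s/2-8}$.
\end{proposition}

The trees that we count have about $3s$ runs, which yield a factor of about $L^{3s}$. This alone would not
beat Proposition~\ref{Prop:Few}. A further factor of about $L^{s/2}$ comes from connecting the points $a_j$
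to one another through nested edges of the cap. These edges are separated by the following objects.

\begin{definition}
A \emph{layer} of size $\ell$ is a rooted forest on a sequence of $\ell$ points, together with three
symbols inserted into this sequence: a \emph{left marker}, a \emph{hole} and a \emph{right marker}, in this
order.
\end{definition}

There are $\binom{\ell+3}{3}A_\ell$ layers of size $\ell$. By Claim~\ref{Claim:Forests}(2),
\begin{equation}\label{Eq:Layers}
\sum_{\ell=L}^{2L-1}\binom{\ell+3}{3}A_\ell\,\rho^\ell\ \ge\ L\cdot\frac{L^3}{6}\cdot c_1(2L)^{-3/2}\ =\ cL^{5/2}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{Prop:Many}]
We construct trees of $\cA$. The mirror image of the construction gives trees of $\cB$. Choose layers
$Y_1,\ldots,Y_{s-2}$ of sizes $\ell_1,\ldots,\ell_{s-2}\in\{L,\ldots,2L-1\}$, and proceed in three steps.

\begin{enumerate}
\item \textbf{The nest.} Let $N_{s-1}$ be a sequence of two points $u_{s-1},v_{s-1}$. For $j=s-2,\ldots,1$,
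let $N_j$ be obtained from $Y_j$ by turning its two markers into new points, substituting $N_{j+1}$ for
its hole, and adding a new first point $u_j$ and a new last point $v_j$. The number of points of $N_1$ is
\[
\ell_1+\cdots+\ell_{s-2}+4s-6\ \le\ 4Ls\ \le\ M/4 .
\]
Identify $N_1$ with the interval of $X$ for which $u_{s-1}$ is the last point of the left half and
$v_{s-1}$ is the first point of the right half. Draw the edges of all the layers, and the edges
$[u_j,v_j]$ for $1\le j\le s-1$. Since every $N_j$ is an interval, these edges do not cross.

\item \textbf{The edges from the nest to $Q$.} Join $u_j$ to $a_j$ and $v_j$ to $a_{j+1}$. In the layer
$Y_j$, join
\begin{itemize}
\item the roots before the left marker to $a_j$;
\item the left marker, and the roots between it and the hole, to $a_{j+1}$;
\item the roots between the hole and the right marker to $a_{j+2}$;
\item the right marker, and the roots after it, to $a_{j+1}$.
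\end{itemize}

\item \textbf{The rest of $X$.} Let $m'$ and $m$ be the numbers of points of $X$ to the left and to the
right of the nest. Then $m\ge(M-1)/2-M/4\ge Ls$. On the $m'$ points take any rooted forest, and join its
roots to $a_1$. On the $m$ points take any forest with $s$ markers, and attach it to
$a_2,b_s,b_{s-1},\ldots,b_1$ as in Definition~\ref{Def:Marked}.
\end{enumerate}

\noindent \textbf{The result belongs to $\cA$.} The paths $a_j,u_j,v_j,a_{j+1}$ connect the points $a_j$ in
a row. The $s$ markers of Step~3 connect $a_2,b_s,\ldots,b_1$ in a row. Every other component of the forest
on $X$ has exactly one edge to $Q$. So we have a spanning tree.

Read from left to right, the edges between $X$ and $Q$ end at $a_1,a_2,\ldots,a_{s-1}$ in the left half,
and at $a_s,a_{s-1},\ldots,a_2,b_s,\ldots,b_1$ in the right half, each point possibly being repeated
several times in a row. By Claim~\ref{Claim:Crossings} no two of them cross. They do not cross the edges
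inside $X$ either. Finally, the $s-1$ edges $[v_j,a_{j+1}]$ are far.

\medskip

\noindent \textbf{Different choices give different trees.} The edges $[u_j,v_j]$ are the only components on
$X$ in which two vertices have neighbors in $Q$. They determine the points and the hole of each layer. The
left marker of $Y_j$ is the first neighbor of $a_{j+1}$ in the left half, and its right marker is the first
neighbor of $a_{j+1}$ in the right half. The other points of $Y_j$ with a neighbor in $Q$ are its roots.
The choices of Step~3 can be read off as well.

\medskip

\noindent \textbf{The count.} Given the layers, Claim~\ref{Claim:Forests}(2) and~(\ref{Eq:Marked}) show
that the number of choices in Step~3 is at least
\[
c_1^2(M+1)^{-3}(\rho L)^s\rho^{-m-m'}\ \ge\ c_1^2(M+1)^{-3}\rho^{5s}L^s\rho^{-M}\prod_{j=1}^{s-2}\rho^{\ell_j}.
\]
Summing over the layers with the help of~(\ref{Eq:Layers}), we obtain
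\[
|\cA|\ \ge\ c^s(M+1)^{-3}\rho^{-M}L^{s+5(s-2)/2}.
\]
By~(\ref{Eq:L}), $(M+1)^3\le(32Ls)^3\le K^sL^3$, and the assertion follows.
\end{proof}

\subsection{Completing the Proof of Theorem~\ref{Thm:Main}}
\label{sec:sub:completion}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Let $T\in\cA$ and $T'\in\cB$. To make $T\cup T'$ non-crossing, one has to delete all far $a$-edges of $T$
or all far $b$-edges of $T'$. This proves (1). The classes $\cA$ and $\cB$ are nonempty by
Proposition~\ref{Prop:Many}, and hence so is $\cS$, because $G(P)$ is connected.

For $s\ge100$ we have $7s/2-8-16s/5\ge0.22s$, and~(\ref{Eq:L}) gives $L\ge n/(64s)$.
Propositions~\ref{Prop:Few} and~\ref{Prop:Many} therefore yield
\[
\frac{\min\{|\cA|,|\cB|\}}{|\cS|}\ \ge\ c^s\Big(\frac ns\Big)^{0.22s}.
\]
This is at least $(n/s)^{s/5}$ once $n/s$ exceeds a suitable constant $C\geq 2$, which proves (2). If $n$
is even, reflection in the vertical axis maps $P$ to itself and interchanges $\cA$ and $\cB$.
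\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Mixing}]
The lower bound is the usual bottleneck argument (see~\cite[Chapter~7]{LP}). Say $|\cA|\le|\cB|$, and
start the chain from the uniform distribution on $\cA$. As the chain preserves the uniform distribution on
all SSTs, every tree has probability at most $1/|\cA|$ at every time. The chain can leave $\cA$ only by
entering $\cS$. So after $t$ steps it is in $\cA$ with probability at least $1-t|\cS|/|\cA|$, and the same
is true for some fixed starting tree. The stationary probability of $\cA$ is at most $1/2$. Thus the total
variation distance exceeds $1/4$ as long as $t<|\cA|/(4|\cS|)$.

For the flip chain, the choice $s=\lfloor n/C\rfloor$ gives the lower bound $2^{\Omega(n)}$. On the other
hand, for every $P$ this chain is symmetric and irreducible, and has at most $K_0^n$ states. Its nonzero
transition probabilities, including the probability of staying in place, are at least $n^{-3}$. Its
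conductance is therefore at least $n^{-3}K_0^{-n}$, and Cheeger's inequality bounds its mixing time by
$2^{O(n)}$ (see~\cite[Chapters~12 and~13]{LP}).
\end{proof}

\section{Counting the Trees that Contain Prescribed Edges}
\label{sec:hard}

This section is devoted to Theorem~\ref{Thm:Hard}. We reduce from the following problem: given $N$ segments
$\sigma_1,\ldots,\sigma_N$ with rational endpoints, no three of the $2N$ endpoints on a line, find the
largest number $\mu$ of pairwise disjoint segments among them.

This problem is NP-hard (cf.~\cite{KN}), and we recall the reason. Draw a planar graph $H$ with straight
edges, none of them horizontal. Replace each vertex by a very short horizontal segment. Replace each edge
by two segments that cross near its midpoint, each of which just crosses one of the two horizontal
segments. This can be done with no further crossings. The crossing graph is then $H$ with every edge
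subdivided twice, so $\mu$ is $|E(H)|$ plus the independence number of $H$. The latter is NP-hard to
compute for planar graphs~\cite{GJS}.

We replace each segment by a gadget with a cap at one end and a row of points at the other. By the results
of Section~\ref{sec:runs}, the gadget has exponentially more trees when its two ends can be joined. The
prescribed edges keep the gadgets from interacting in any other significant way.

\medskip

\noindent \textbf{The gadget.} Let $\Lambda\ge2$, and let $M=Ls$, where $L$ is now a large integer constant
and $s$ is a large integer. The gadget $\Gamma$ has $M+s+6$ points, divided into two \emph{rooms}. Each room
has two prescribed edges, called \emph{walls}.
\begin{enumerate}
\item The lower room consists of a cap $X=\{x_1,\ldots,x_M\}$ on the parabola $y=(1-\xi^2)/10$, with
equally spaced abscissae from $-1$ to $1$, and the points $p=(-2,1)$ and $p'=(2,1)$. Its walls are
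$[x_1,p]$ and $[x_M,p']$.
\item The upper room consists of points $z_1,\ldots,z_s$ at height $\Lambda+\frac12$, with equally spaced
abscissae from $-1$ to $1$, and the four points $(\pm3,\Lambda)$, $(\pm3,\Lambda+1)$. Its walls are the two
vertical segments spanned by these four points.
\end{enumerate}
All points outside $X$ lie above $X$. We perturb the points slightly, so that $\Gamma$ is in general
position. A point that is not an endpoint of a wall is called \emph{inner}. Both horizontal rays from an
inner point cross a wall. An edge between the two rooms is called \emph{long}.

Let $g_1$ be the number of SSTs of $\Gamma$ that contain the four walls. Let $g^-$ and $g^+$ be the numbers
of SSTs of the lower and the upper room that contain their two walls, and put $g_0=g^-g^+$.

\begin{claim}\label{Claim:Gadget}
If $L$ is a sufficiently large absolute constant, then $g_1\ge2^sg_0$ for all sufficiently large $s$ and
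all $\Lambda\ge2$.
\end{claim}

\begin{proof}
If $x\in X$ is to the left of $x'\in X$, then $[p,x']$ crosses $[p',x]$, as in
Claim~\ref{Claim:Crossings}(4). So, with the order $p<p'$, an SST of the lower room has at most two runs.
Proposition~\ref{Prop:Runs} with $\eta=1/M$ gives $g^-\le K\rho^{-M}M^3$. By Claim~\ref{Claim:ACNS},
$g^+\le K_0^{s+4}$.

To bound $g_1$, take a forest with $s-1$ markers on $X$ and attach it to $z_1,\ldots,z_s$. The edges
between $X$ and the points $z_i$ respect the left-to-right order at both ends. As each of these two sets
lies on one side of every line spanned by the other, such edges do not cross. Add the four walls, the edge
from $z_1$ to $(-3,\Lambda)$, and the edge from $z_s$ to $(3,\Lambda)$. Before the perturbation, these six
edges meet the strip $|\xi|\le1$, which contains all the other edges, at most in an endpoint. So we obtain
an SST, and~(\ref{Eq:Marked}) gives
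\[
g_1\ge c_1(\rho L)^{s-1}\rho^{-M}(M+1)^{-3/2}.
\]
It suffices to take $L\ge3K_0/\rho$.
\end{proof}

\noindent \textbf{Placing the gadgets.} We may assume that $N$ is large, and we put
$s=N^{\lceil3/\varepsilon\rceil}$. Write $\sigma_i=[e_i,f_i]$, and let $\nu_i$ be $f_i-e_i$ rotated by a
right angle. The $i$-th gadget $\Gamma_i$ is the image of $\Gamma$ under the affine map
\[
(\xi,y)\ \longmapsto\ e_i+\frac y\Lambda\,(f_i-e_i)+\theta\,\xi\,\nu_i .
\]
No endpoint of $\sigma_i$ lies on the line of another segment. Hence we can choose $\Lambda$ so large that,
for every $i$, these lines stay at distance more than $2|\sigma_i|/\Lambda$ from $e_i$ and $f_i$.

\begin{claim}\label{Claim:Placement}
For all sufficiently small $\theta>0$ and all $i\ne j$:
\begin{enumerate}
\item The convex hull of a room of $\Gamma_i$ is disjoint from $\mathrm{conv}(\Gamma_j)$.
\item If $\sigma_i$ and $\sigma_j$ are disjoint, so are $\mathrm{conv}(\Gamma_i)$ and
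$\mathrm{conv}(\Gamma_j)$. Otherwise every long edge of $\Gamma_i$ crosses every long edge of $\Gamma_j$.
\item Every segment from an inner point of $\Gamma_i$ to a point of $\Gamma_j$ crosses a wall of
$\Gamma_i$.
\end{enumerate}
\end{claim}

\begin{proof}
For $\theta=0$, the set $\Gamma_i$ lies on the line of $\sigma_i$, and its rooms are within distance
$2|\sigma_i|/\Lambda$ of $e_i$ and $f_i$. So (1) and (2) hold for $\theta=0$, and by continuity for small
$\theta$.

For (3), apply the inverse of the $i$-th affine map. The points of $\Gamma_j$ stay away from the line of
$\sigma_i$. Hence, as $\theta\to0$, their coordinate $y$ remains bounded while $|\xi|\to\infty$. The
segment in question therefore tends to a horizontal ray from an inner point of $\Gamma$, and such a ray
crosses a wall.
\end{proof}

Let $P$ be the union of the gadgets, perturbed into general position so slightly that
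Claim~\ref{Claim:Placement} and the orientations of the triples inside each gadget are preserved. Let $E_0$
be the set of the $4N$ walls. The requirements on $\Lambda$, on $\theta$ and on the perturbations are sign
conditions on polynomially many polynomials of bounded degree. So rational coordinates of polynomial length
can be computed in polynomial time. The set $P$ has $n=N(M+s+6)=\Theta(Ns)$ points, and $E_0$ is a
non-crossing matching with at most $n^{\varepsilon}$ edges.

\medskip

\noindent \textbf{The number of trees.} Let $Z$ be the number of SSTs of $P$ that contain $E_0$. For such a
tree $T$, let $I(T)$ be the set of indices $i$ for which $T$ contains a long edge of $\Gamma_i$. By
Claim~\ref{Claim:Placement}(2), the segments $\sigma_i$, $i\in I(T)$, are pairwise disjoint.

\begin{proposition}\label{Prop:Count}
We have
\begin{equation}\label{Eq:Count}
\log_2Z=N\log_2g_0+\mu\log_2(g_1/g_0)+O(N\log n).
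\end{equation}
Moreover, the fraction of the $Z$ trees for which $|I(T)|<\mu$ is at most $n^{O(N)}2^{-s}$.
\end{proposition}

\begin{proof}
Let $I$ index $\mu$ pairwise disjoint segments. For $i\in I$ choose an SST of $\Gamma_i$, and for
$i\notin I$ choose SSTs of its two rooms, always containing the walls. By Claim~\ref{Claim:Placement}(1,2),
their union is a non-crossing forest with at most $2N$ components. Extend it to an SST of $P$. The forest
is recovered by deleting fewer than $2N$ edges, so each SST arises at most $n^{2N}$ times. Hence
\begin{equation}\label{Eq:Lower}
Z\ge n^{-2N}g_1^{\mu}g_0^{N-\mu}.
\end{equation}

Conversely, fix a set $I$, and consider the SSTs $T\supseteq E_0$ with $I(T)=I$. By
Claim~\ref{Claim:Placement}(3), the edges of $T$ between different gadgets use only the $8N$ endpoints of
walls. There are at most $K_0^{8N}$ choices for these edges.

For the same reason, every component of the forest $T_i$ that $T$ induces on $\Gamma_i$ contains an
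endpoint of a wall, so $T_i$ has at most eight components. Thus $T_i$ is obtained by deleting at most seven
edges from an SST of $\Gamma_i$ that contains the walls. If $i\notin I$, it is obtained in the same way
from a pair of SSTs of the two rooms. Therefore the number of trees with $I(T)=I$ is at most
\[
(K_0^8n^7)^N g_1^{|I|}g_0^{N-|I|}.
\]
There are at most $2^N$ sets $I$, and only those with $|I|\le\mu$ occur. Both assertions now follow
from~(\ref{Eq:Lower}) and Claim~\ref{Claim:Gadget}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Hard}]
Suppose that we can approximate within a factor of $2^{n^{1-\varepsilon}}$. Apply the algorithm to $P$, to
$\Gamma$, and to each of the two rooms, with their walls prescribed. All four are admissible inputs with at
most $n$ points. We obtain $\log_2Z$, $\log_2g_1$ and $\log_2g_0$, each with an additive error of at most
$2n^{1-\varepsilon}$. Substitute these values into
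\[
\frac{\log_2Z-N\log_2g_0}{\log_2g_1-\log_2g_0}.
\]
The exact denominator is at least $s$, and $\mu\le N$. By~(\ref{Eq:Count}), the result differs from $\mu$
by
\[
O\Big(\frac{N(n^{1-\varepsilon}+\log n)}{s}\Big)=O(N^2s^{-\varepsilon})=O(1/N).
\]
Rounding gives $\mu$. This proves (1).

Now suppose that we can sample within total variation distance $1/2$. By Proposition~\ref{Prop:Count}, the
output $T$ satisfies $|I(T)|=\mu$ with probability at least $1/2-o(1)$. Since one can check that the
segments indexed by $I(T)$ are pairwise disjoint, repeated sampling decides, with one-sided error, whether
$\mu$ is at least a given number. Hence $\mathrm{NP}=\mathrm{RP}$, which proves (2).
\end{proof}

\end{document}
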